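\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\prob}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ind}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{The Steiner Constant in the Stochastic Mean-Field Model of Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give the edges of the complete graph on $n$ vertices independent exponential weights of mean one. The weight of the Steiner tree on $k$ given vertices was found by Frieze for $k=n$ and by Bollob\'as et al.\ for $k=o(n)$, and Davidson and Ganesh treated a fixed number of worst case vertices. We find the exact limiting weight for $k\sim\alpha n$, for every $\alpha\ge 0.72$. It is an explicit integral along the unique solution of a pair of ordinary differential equations, and equals $\zeta(3)$ at $\alpha=1$. In the same range we show that the optimal tree is determined by local information, and that its weight satisfies a central limit theorem.
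\end{abstract}

\section{Introduction}

In the stochastic mean-field model of distance, the edges of a complete graph carry independent exponential weights of mean one. Several classical optimisation problems have been solved exactly on this model as the number of vertices grows. Frieze~\cite{frieze} found the limit $\zeta(3)$ for the minimum spanning tree, and Janson~\cite{janson95} showed that its fluctuations are Gaussian. Aldous~\cite{aldous01} obtained $\zeta(2)$ for the bipartite assignment problem, and W\"astlund~\cite{wast10} expressed the length of the optimal travelling salesman tour as an integral. Our aim is a solution of the same kind for the Steiner tree problem.

Let $V=\{v_1,\dots,v_n\}$ be the vertex set and $T_e$ the weight of the edge $e$. The Steiner tree of $S\subset V$ is the lightest tree containing $S$, and the vertices of $S$ are its \emph{terminals}. Following~\cite{dg}, we write $W_{k,l}$ for the largest weight of a Steiner tree whose terminals are $v_1,\dots,v_k$ and $l$ further vertices. Thus $W_{k,0}$ is the weight for $k$ typical terminals. For small sets of terminals, the following two results extend Janson's estimates of distances~\cite{janson99}.

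\begin{theorem}[Bollob\'as, Gamarnik, Riordan and Sudakov~\cite{bgrs}]
If $2\le k=o(n)$, then $nW_{k,0}/\bigl((k-1)\log(n/k)\bigr)\to1$ in probability.
\end{theorem}

\begin{theorem}[Davidson and Ganesh~\cite{dg}]
For fixed $k\ge0$ and $l\ge1$, $nW_{k,l}/\log n\to k+2l-1$ in probability.
\end{theorem}

Between these results and Frieze's lies the regime $k\sim\alpha n$ with $0<\alpha<1$, where the weight is of constant order. Angel, Flaxman and Wilson~\cite{afw} record that its limiting value is unknown for every such $\alpha$, and we know of no later determination. Bayati et al.~\cite{bayati} studied a version with bounded depth by the cavity method. They solved their equations numerically and conjectured that the method is exact.

Put $\beta=1-\alpha$ and, with $0^0=1$, define the entire function
\begin{equation}\label{eq:J}
J(s,q,b)=\sum_{r\ge1}\frac{s^r}{(r!)^2}\sum_{i=0}^{r}\binom ri\, i^{\,r-1}q^{\,r-i}\bigl(-\beta e^{-b}\bigr)^i .
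\end{equation}
We write $J_s,J_q,J_b$ for its partial derivatives. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $0.72\le\alpha\le1$.
\begin{enumerate}[(i)]
\item There is exactly one pair of functions $(q,b)$ on $[0,\infty)$, with $q$ positive, nonincreasing and Lipschitz and $b$ continuously differentiable, such that almost everywhere
\begin{equation}\label{eq:ode}
b'=1-q,\qquad \Bigl(\frac1q-J_q\Bigr)q'=-(1-q)(1-J_b),
\end{equation}
while $q(0)=1$, $q(\infty)=0$ and $b(t)+\log q(t)\to0$ as $t\to\infty$. Here $J$ and its derivatives are evaluated at $(t,q(t),b(t))$.
\item Put $h_t(s)=J_s(s,q(t),b(t))$. If $k/n\to\alpha$, then $W_{k,0}$ converges in $L^2$ to
\begin{equation}\label{eq:gamma}
\gamma(\alpha)=\frac{b(0)^2}{2}+\int_0^\infty\Bigl[(1-q)(b+\log q-J)-\frac12\int_0^t h_t(s)h_t(t-s)\,ds\Bigr]dt .
\end{equation}
\end{enumerate}
\end{theorem}

For $\alpha=1$ we have $J=sq$. Then $q(t)$ is the extinction probability of a Poisson$(t)$ branching process, $b(0)=\zeta(2)$, and \eqref{eq:gamma} becomes $\zeta(2)-\frac12\int_0^\infty tq^2\,dt=\zeta(3)$. The weight $W_{k,l}$ also tends to $\gamma(\alpha)$ when $l=o(n)$, since each extra vertex can be attached by its lightest edge to a terminal, and the $l$ heaviest such edges have total weight $o(1)$ in probability.

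The differential equations solve a distributional recursion. Let $(\xi_i)$ be a Poisson process of rate one on $(0,\infty)$, and let $(x_i,y_i)$ be independent samples from a law on $[0,\infty)^2$. Declare the root a terminal with probability $\alpha$, independently, and set
\begin{equation}\label{eq:rde}
\begin{gathered}
D=\min_i\{y_i+\max(\xi_i,x_i)\},\qquad G=\sum_i(x_i-\xi_i)^+,\\
x=\begin{cases}D&\text{at a terminal},\\ \min(D,G)&\text{otherwise},\end{cases}\qquad y=D-x .
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:rde}
For $0.72\le\alpha\le1$, the recursion \eqref{eq:rde} has exactly one fixed point for which $D$ has no atoms. For two independent samples from it, put
\[
\tau=\max(x-y',\,x'-y,\,0)=\bigl(x+x'-\min(D,D')\bigr)^+ .
\]
Then $\gamma(\alpha)=\frac14\E\tau^2$.
\end{theorem}

The condition on atoms is needed even at $\alpha=1$, where $\max(D,c)$ gives another fixed point for each $c>1$. Finally we describe the tree and its fluctuations.

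\begin{theorem}\label{thm:clt}
Let $k/n\to\alpha\in[0.72,1]$.
\begin{enumerate}[(i)]
\item For every $\eta>0$ there are a number $L$ and a rule for selecting edges with the following properties. The decision on $e$ uses only $T_e$ and the weights and terminals found within $L$ steps of $e$ along edges of weight at most $L/n$. For large $n$, the selected set differs from the Steiner tree in at most $\eta n$ edges on average.
\item There is $\sigma=\sigma(\alpha)>0$ such that $n\Var W_{k,0}\to\sigma^2$ and $\sqrt n\,(W_{k,0}-\E W_{k,0})$ converges in distribution to $N(0,\sigma^2)$.
\end{enumerate}
\end{theorem}

We do not settle the problem for small $\alpha$. The number $0.72$ comes from requiring
\begin{equation}\label{eq:rho}
\rho:=\frac{\beta\,(\zeta(2)-1)}{(\alpha-\beta)^2}<1 ,
\end{equation}
and we have no reason to think that it marks a transition.

The framework is the objective method~\cite{aldous01,as,ab}. Related cavity equations for trees appear in~\cite{aldous05,bayati}, and the description of a tree by pointers is used in~\cite{bayati}. Bounding a recursion from both sides over all boundary conditions follows Gamarnik, Nowicki and Swirszcz~\cite{gns} and W\"astlund~\cite{wast12}, and the identity behind Lemma~\ref{lem:level} is modelled on W\"astlund's symmetry argument for matchings. The central limit theorem uses Chatterjee's method~\cite{chat} in the way Cao~\cite{cao} did for other optimisation problems. The new difficulty is that $D$ is the level at which a dependent percolation process connects the root to infinity. Estimates on it must survive the critical point, and Lemma~\ref{lem:level} provides such an estimate.

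\section{Proofs}

We first study \eqref{eq:rde} on an infinite tree. We then prove upper and lower bounds on the complete graph, and finish by solving the recursion. Throughout, $0.72\le\alpha\le1$. We call $\xi_e=nT_e$ the \emph{length} of $e$, and write $w=nW_{k,0}$.

\subsection{The Infinite Tree}\label{sec:tree}

The recursion has the following meaning. Let every vertex of a Steiner tree point along the edge leading towards a fixed root. In a network which is itself a tree, let $C_v$ be the least cost of serving the subtree of $v$ when the edge above $v$ is unused. Let $C_v-x_v$ be the least cost when $v$ may point upwards for free. Let $C_v+y_v$ be the least cost when $v$ must point downwards, so that its parent may point at it.

If $v$ points upwards, each child either ignores $v$ or points at it, and the cost is $\sum_iC_i-G$. If $v$ points at the child $i$ instead, the extra cost is $\xi_i+y_i+(x_i-\xi_i)^+=y_i+\max(\xi_i,x_i)$. A non-terminal may also abstain, at cost $\sum_iC_i$. These three options give \eqref{eq:rde}.

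In the Poisson weighted infinite tree, the lengths of the edges from each vertex to its children form a Poisson process of rate one. Each vertex is independently a terminal with probability $\alpha$. Independently again, it is a \emph{sink} with probability $\eps$, and we couple the sinks monotonically in $\eps$. We always take $\eps,\delta\in[0,1/2]$.

An \emph{$(\eps,\delta)$-solution} is a choice of lengths $\xi'\in[\xi,\xi+\delta]$ and numbers $x_v,y_v\ge0$ which vanish at sinks and satisfy \eqref{eq:rde}, with lengths $\xi'$, at all other vertices. No independence is assumed of these choices.

For $\eps>0$, let $r_v$ be the shortest length from $v$ to a sink child, with $r_v=0$ at sinks. Every solution has $D_v\le r_v+1$. Hence a child $i$ of $v$ has no effect if $\xi_i>\max(r_v,r_i)+1$, and only finitely many children matter. In particular solutions exist: solve to depth $M$ with zero boundary values, and take a diagonal limit.

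A \emph{field} is a family of nonnegative random variables $(a_v)$ with the following property. The subtrees of the children of a vertex, with their lengths, marks and values, are independent copies of the whole tree, and are independent of the edges leading to them and of the marks at that vertex. Any fixed function of the subtree of $v$ is a field. When several fields occur together, the property is meant jointly. We omit the index at the root, and write $\|a\|=\E|a|$.

The children of the root form a marked Poisson process. We will often use the Mecke formula, which computes the expectation of a sum over children by inserting an independent child and integrating over its length. A subscript $\setminus j$ means that the child $j$ is left out.

Fix a level $t>0$ and a field $a$ of finite mean. For a child $i$ put $c_i=\xi_i+\delta+Y_i$ and $g_i=(a_i-\xi_i)^+$, and call $i$ \emph{open} if $c_i\le t$. The \emph{level equation} with parameters $(a,\delta)$ is
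\begin{equation}\label{eq:level}
Y_v=\begin{cases}
0,&v\text{ is a sink, or a terminal with an open child},\\
\infty,&v\text{ is not a sink and has no open child},\\
\min\limits_{i\text{ open}}\bigl(c_i-\sum_{j\ne i}g_j\bigr)^+,&\text{otherwise}.
\end{cases}
\end{equation}
Its right side increases with the $Y_i$ and $\delta$, and decreases with $a$, $t$ and $\eps$. Iteration from $Y\equiv0$ and from $Y\equiv\infty$ gives the least and the greatest solution. The limits do solve \eqref{eq:level} almost surely, because finitely many children have $\xi_i\le t$, and $c_i=t$ has probability zero.

Let $D^-[a]$ be the field $\inf\{t:Y<\infty\}$ for the least solution with parameters $(a,0)$. Let $D^+[a]$ be the same field for the greatest solution with parameters $(a,\delta)$. When $\eps=0$ we write $D[a]$ for $D^-[a]$. All three decrease with $a$.

Given an $(\eps,\delta)$-solution, put $\widehat Y_v=y_v$ if $D_v\le t$, and $\widehat Y_v=\infty$ otherwise. Then $\widehat Y$ solves \eqref{eq:level} with lengths $\xi'$ and parameters $(x,0)$. Indeed, $i$ is open exactly when $y_i+\max(\xi_i',x_i)\le t$, and in that case $c_i-\sum_{j\ne i}g_j=y_i+\max(\xi'_i,x_i)-G$. By monotonicity, for inequalities holding at all vertices,
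\begin{equation}\label{eq:sandD}
x\ge a\ \Longrightarrow\ D\le D^+[(a-\delta)^+],\qquad x\le a\ \Longrightarrow\ D\ge D^-[a].
\end{equation}

\subsection{Comparison at One Level}

For $\lambda>0$ write $p=1-e^{-\lambda}$, $\pi=1-(1+\lambda)e^{-\lambda}$ and $\varphi(\lambda)=\lambda/p$. Then
\[
\varphi'(\lambda)=\frac{\pi}{p^2}=\int_0^1\frac{1-u}{1-pu}\,du .
\]
So $\varphi'$ increases from $1/2$ to $1$, and $e^{-\lambda}\varphi'(\lambda)$ decreases. Put $\psi=\varphi+(\beta/\alpha)\varphi'$ and $\kappa=\beta/(\alpha-\beta)$.

\begin{lemma}\label{lem:level}
Let $a^0\le a^1$ be fields of finite mean, and let $\Delta=\|a^1-a^0\|$. Let the fields $Y^0\ge Y^1$ solve \eqref{eq:level} at level $t$ with parameters $(a^0,\delta)$ and $(a^1,0)$ respectively. Let $\lambda_0\le\lambda_1$ be the mean numbers of open children in the two systems.
\begin{enumerate}[(i)]
\item If $\delta=\Delta=0$ and $\lambda_0>0$, then $\lambda_0=\lambda_1$.
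\item If $\eps>0$ and $t\ge1$, then $t\le\psi(\lambda_0)+2\delta$ and
\[
e^{-\lambda_0}-e^{-\lambda_1}\le\frac{\kappa\Delta+10\delta}{1-\delta}\,e^{-\lambda_0}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $\lambda_0>0$. We label quantities of the two systems by $r=0,1$. Put
\[
H_0(s)=\prob(Y^0+\delta\le s),\qquad H_1(s)=\prob(Y^1\le s),\qquad \Lambda_r(s)=\int_0^{s^+}H_r .
\]
The values $c^r_i\le t$ form a Poisson process with intensity $H_r$, and $\lambda_r=\Lambda_r(t)$. The function $\Gamma=\Lambda_1-\Lambda_0$ is nonnegative and nondecreasing.

Let $\theta_r=\prob(Y^r<\infty)=\eps+(1-\eps)p_r$. Then $H_r\le\theta_r$ and $\prob(Y^r=0)\ge\alpha\theta_r$. Put $m_r=\min_ic_i^r$, so that $\E[m_r;m_r\le t]=\int_0^t(e^{-\Lambda_r(s)}-e^{-\lambda_r})\,ds$. Changing variable to $\Lambda_r(s)$ gives
\begin{equation}\label{eq:m}
\E[m_1;m_1\le t]\le\frac{\pi_1}{\alpha\theta_1},\qquad
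\E[m_0;m_0\le t]\le\delta p_0+\frac{\pi_0}{\alpha\theta_0}.
\end{equation}
At a vertex which is neither a terminal nor a sink, a finite $Y^0$ is at most $m_0$. Therefore
\[
\lambda_0=\E(t-\delta-Y^0)^+\ge(t-2\delta)p_0-\frac{\beta\pi_0}{\alpha p_0}.
\]
Dividing by $p_0$ proves $t\le\psi(\lambda_0)+2\delta$.

\emph{Step 1: counting from both ends of an edge.} Take $\widetilde Y^1$ to be a copy of $Y^1$ independent of $Y^0$. Computing $\E(t-\delta-Y^0-\widetilde Y^1)^+$ in the two possible orders gives $\E\Lambda_0(t-Y^1)=\E\Lambda_1(t-\delta-Y^0)$. Hence
\begin{equation}\label{eq:sym}
\E\bigl[\Lambda_1(t-Y^0)-\Lambda_0(t-Y^1)\bigr]\le\delta\theta_0\theta_1 .
\end{equation}
Given that the root is a sink, the left side equals $\lambda_1-\lambda_0$. Given that it is a terminal and not a sink, it equals
\begin{equation}\label{eq:term}
\lambda_1p_0-\lambda_0p_1=p_0p_1d\ge(\lambda_1-\lambda_0)\pi_0,\qquad d:=\varphi(\lambda_1)-\varphi(\lambda_0),
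\end{equation}
where we used $p_1-p_0\le(\lambda_1-\lambda_0)e^{-\lambda_0}$.

In Steps 2 and 3 we condition on the root being neither. Let $Y^*$ be the value of \eqref{eq:level} at the root computed from the $c_i^1$ and the $g_j^0$. Then $Y^1\le Y^*\le Y^0$.

\emph{Step 2: changing the $g_j$.} Let $Y(u)$ be computed from the $c_i^1$ and the field $a^u=(1-u)a^0+ua^1$. If $Y(u)>0$ and $j$ is not the minimising child, then $g_j<m_{1,\setminus j}\le t$. So on the event $m_1\le t$, for almost every $u$,
\[
-Y'(u)\le\sum_j(a^1_j-a^0_j)\,\ind\{0\le a_j^u-\xi_j<m_{1,\setminus j}\le t\}.
\]
By the Mecke formula the right side has mean at most $\Delta\,\E[m_1;m_1\le t]$. Since $\Lambda_0$ is $\theta_0$-Lipschitz,
\begin{equation}\label{eq:gain}
\E\bigl[\Lambda_0(t-Y^1)-\Lambda_0(t-Y^*)\bigr]\le\frac{\theta_0\pi_1\Delta}{\alpha\theta_1}.
\end{equation}

\emph{Step 3: changing the $c_i$.} Write $G=\sum_jg_j^0$ and $m=m_0$. By the Mecke formula, $\E[\Lambda_0(t-Y^*)-\Lambda_0(t-Y^0)]$ is the mean number of children $j$ such that
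\[
c_j^0+Y^*_{\setminus j}\le t<c_j^0+Y^0_{\setminus j}.
\]
For such a $j$, let $i$ attain the minimum in $Y^*_{\setminus j}$. Then
\[
c_i^1\le t-(c_j^0-G_{\setminus i,j})^+<c_i^0\qquad\text{and}\qquad c_j^0+m_{\setminus i,j}>t,
\]
since otherwise $Y^0_{\setminus j}\le t-c_j^0$. Children with $c_i^1\le z<c_i^0$ have total intensity $\Gamma(z)$. Applying the Mecke formula to $i$, the mean number is therefore at most
\[
\E\sum_{j:\,c_j^0\le t}\Gamma\bigl(t-(c_j^0-G_{\setminus j})^+\bigr)\ind\{c_j^0+m_{\setminus j}>t\}.
\]
On the other hand, using the child with the least $c^0_j$ in \eqref{eq:level} shows that
\[
\Gamma(t-Y^0)\ge\sum_{j:\,c_j^0\le t}\Gamma\bigl(t-(c_j^0-G_{\setminus j})^+\bigr)\ind\{c_j^0<m_{\setminus j}\}.
\]
Subtract, and apply the Mecke formula to $j$:
\begin{multline*}
\E\bigl[\Lambda_0(t-Y^*)-\Lambda_0(t-Y^0)-\Gamma(t-Y^0)\bigr]\\
\le\E\int_0^t\Gamma\bigl(t-(c-G)^+\bigr)\bigl[\ind\{c>t-m\}-\ind\{c<m\}\bigr]H_0(c)\,dc .
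\end{multline*}
The square bracket vanishes if $m>t$. Otherwise it is nonpositive for $c<t/2$ and nonnegative for $c>t/2$. The factor $\Gamma(\cdot)$ is nonincreasing in $c$, so replacing it by its value at $c=t/2$ can only increase the integral. That value lies in $[0,\lambda_1-\lambda_0]$, and what remains of the integral is
\[
\Lambda_0(t)-\Lambda_0(t-m)-\Lambda_0(m)\le\theta_0m-\Lambda_0(m).
\]
The last expression is nonnegative. As $\E[\Lambda_0(m);m\le t]=\pi_0$, we obtain from \eqref{eq:m} that
\begin{equation}\label{eq:hub}
\E\bigl[\Lambda_0(t-Y^*)-\Lambda_1(t-Y^0)\bigr]\le(\lambda_1-\lambda_0)\Bigl(\frac\beta\alpha\pi_0+\delta\theta_0p_0\Bigr).
\end{equation}

\emph{Step 4.} Insert \eqref{eq:term}, \eqref{eq:gain} and \eqref{eq:hub} into \eqref{eq:sym}. With $A=\alpha-\beta^2/\alpha=(\alpha-\beta)/\alpha$, this gives
\[
\eps(\lambda_1-\lambda_0)+(1-\eps)Ap_0p_1d\le\frac{\beta\theta_0\pi_1\Delta}{\alpha p_1}+\delta\theta_0\theta_1+\beta\delta\theta_0p_0(\lambda_1-\lambda_0).
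\]
Now $d\le\lambda_1-\lambda_0\le2d$, so the left side is at least $A\theta_0p_1d$. Dividing by $A\theta_0p_1$,
\[
d\le\kappa\Delta\,\varphi'(\lambda_1)+\frac\delta A\Bigl(\frac{\theta_1}{p_1}+2\beta d\Bigr).
\]
This proves (i). In case (ii) we have $\lambda_1\ge\eps$, so $\theta_1/p_1\le3$. Also $A\ge0.6\ge2\beta$. Hence $(1-\delta)d\le(\kappa\Delta+10\delta)\varphi'(\lambda_1)$. Finally $e^{-\lambda}\varphi'(\lambda)$ decreases, so $d\ge\varphi'(\lambda_1)(1-e^{\lambda_0-\lambda_1})$, and (ii) follows.
\end{proof}

\subsection{The Fixed Point}

In this subsection, limits and $o(1)$ terms refer to $(\eps,\delta)\to(0,0)$ with $\eps>0$. All fields called $a$ or $U$ have finite mean.

\begin{lemma}\label{lem:D}
The variables $D[a]$ and, for $\eps>0$, $D^\pm[a]$ have exponential tails, uniformly in $a,\eps,\delta$. The distribution function of $D[a]$ is Lipschitz. If $a^0\le a^1$, then
\[
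\|D[a^0]-D[a^1]\|\le\frac{\kappa(\zeta(2)-1)}{\alpha}\,\|a^1-a^0\| .
\]
If $a'$ depends on $(\eps,\delta)$ and $\|a'-a\|\to0$, then $\|D^\pm[a']-D[a]\|\to0$.
\end{lemma}

\begin{proof}
Let $\eps>0$. Apply Lemma~\ref{lem:level} to the greatest solution for $(a^0,\delta)$ and the least solution for $(a^1,0)$. If $\eta$ is exponential with mean one, then $e^{-\lambda_0(t)}\le\prob(\psi(\eta)+2\delta\ge t)$ for $t\ge1$. This gives the tail bounds for $D^+$, and hence for $D^-$. We have $\psi\ge1$, $\E\varphi(\eta)=\zeta(2)$ and $\E\varphi'(\eta)=\zeta(2)-1$. Therefore
\[
\int_1^\infty e^{-\lambda_0(t)}\,dt\le\frac{\zeta(2)-1}{\alpha}+2\delta .
\]
For $t<1$, the inequality $\theta_1\le\eps+\lambda_1\le\eps+t\theta_1$ gives $\theta_1\le\eps/(1-t)$. Integrating $\theta_1-\theta_0$ over all levels, we find
\begin{equation}\label{eq:Dgap}
\|D^+[a^0]-D^-[a^1]\|\le\Bigl(\frac{\kappa(\zeta(2)-1)}{\alpha}+o(1)\Bigr)\|a^1-a^0\|+o(1).
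\end{equation}

As $\eps\downarrow0$, the least solution for $(a,0)$ increases to a solution without sinks. This limit is bounded by the least solution without sinks, so the two are equal. Thus $D^-[a]\uparrow D[a]$. The tail bound and the stated inequality for $D[\cdot]$ follow. The fields $D^\pm[a']$ and $D^-[a]$ all lie between $D^-[a\vee a']$ and $D^+[a\wedge a']$, so \eqref{eq:Dgap} gives the last assertion.

A solution at level $t$ for $(a,\delta)$ is a supersolution at level $t-\delta$ for $(a,0)$, because the same children are open. Lemma~\ref{lem:level}(ii) with $\Delta=0$ therefore gives $\prob(t-\delta<D^-[a]<t)\le20\delta$ for $t\ge1$. Letting $\eps\to0$, and noting that $D[a]\ge1$, proves the Lipschitz property.
\end{proof}

We next recover $x$ from $D$. Given a field $U$, consider the equation
\begin{equation}\label{eq:X}
X_v=\begin{cases}U_v,&v\text{ a terminal},\\ \min\bigl(U_v,\sum_i(X_i-\delta-\xi_i)^+\bigr),&\text{otherwise}.\end{cases}
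\end{equation}
Let $X^-[U]$ be its least solution, and let $X^+[U]$ be the greatest solution with $\delta$ replaced by $0$. For every $(\eps,\delta)$-solution,
\begin{equation}\label{eq:sandX}
D\ge U\ \Longrightarrow\ x\ge X^-[U],\qquad D\le U\ \Longrightarrow\ x\le X^+[U].
\end{equation}
Call $U$ \emph{admissible} if $U_v\le\max(\xi_\ell+\delta,U_\ell)$ for every $v$ and every terminal child $\ell$ of $v$. The fields $D^\pm[a]$ and $D[a]$ are admissible by \eqref{eq:level}. The minimum of two admissible fields is admissible.

\begin{lemma}\label{lem:X}
If $U^0\le U^1$ and $U^0$ is admissible, then $B=\|X^+[U^1]-X^-[U^0]\|$ satisfies
\[
B\le\|U^1-U^0\|+\beta(1/\alpha+\delta)(B+\delta).
\]
\end{lemma}

\begin{proof}
Replacing $U^1$ by $U^0$ in \eqref{eq:X} at the root costs at most $\|U^1-U^0\|$. At a non-terminal root, interpolate by $z^u=(1-u)(X^--\delta)+uX^+$, and put $G^u=\sum_j(z_j^u-\xi_j)^+$. The derivative of $\min(U^0,G^u)$ is at most
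\[
\sum_j(X_j^+-X_j^-+\delta)\,\ind\{z_j^u\ge\xi_j,\ G^u<U^0\}.
\]
Let $\ell$ be the nearest terminal child other than $j$. It contributes at least $(U_\ell^0-\delta-\xi_\ell)^+\ge U^0-\delta-\xi_\ell$ to $G^u$. So the indicator forces $0\le z_j^u-\xi_j<\xi_\ell+\delta$. The Mecke formula and $\E\xi_\ell=1/\alpha$ complete the proof.
\end{proof}

For $\delta=0$ and admissible $U$, Lemma~\ref{lem:X} shows that \eqref{eq:X} has a unique solution $X[U]$. It also shows that $X[\cdot]$ has Lipschitz constant $\alpha/(\alpha-\beta)$ on ordered pairs. Comparing with $U\wedge U'$ and $U\vee U'$ shows further that $\|X^\pm[U']-X[U]\|\to0$ whenever $U'$ is admissible and $\|U'-U\|\to0$.

Put $\Psi(a)=X[D[a]]$. This map reverses order, so Lemmas~\ref{lem:D} and~\ref{lem:X} give
\[
\|\Psi(a)-\Psi(a')\|\le\|\Psi(a\wedge a')-\Psi(a\vee a')\|\le\rho\,\|a-a'\|,
\]
with $\rho\le0.94$ as in \eqref{eq:rho}. Hence $\Psi^m(0)$ converges to the unique field $x^*$ fixed by $\Psi$. This field is a function of the lengths and terminals in the subtree. Put $D^*=D[x^*]$ and $y^*=D^*-x^*$.

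\begin{lemma}\label{lem:close}
The supremum of $|x-x^*|+|y-y^*|$ at the root, over all $(\eps,\delta)$-solutions, tends to $0$ in $L^2$. The law of $(x^*,y^*)$ is the only fixed point of \eqref{eq:rde} for which $D$ has no atoms.
\end{lemma}

\begin{proof}
Start from $x\ge0$ and apply \eqref{eq:sandD} and \eqref{eq:sandX} alternately. After $m$ rounds we have a field which bounds $x$ in every solution, from above for odd $m$ and from below for even $m$. By the continuity statements above and induction, it converges in $L^1$ to $\Psi^m(0)$. The accompanying bound on $D$ converges to $D[\Psi^{m-1}(0)]$. Letting $m\to\infty$ proves the first assertion in $L^1$. All the bounds lie between $0$ and $D^+[0]$, whose tails are uniformly exponential, so the convergence holds in $L^2$.

The equation for $x$ in \eqref{eq:rde} holds for $(x^*,y^*)$ by construction. The equation for $D$ involves only the children with $\xi_i\le D$, so it passes to the limit along $(\eps,0)$-solutions. By Lemma~\ref{lem:D}, $D^*$ has no atoms.

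Conversely, take a fixed point for which $D$ has no atoms. By Kolmogorov's extension theorem, realise it as a field $(x,y)$ on the tree without sinks. Considering terminal children only gives $\prob(D>t)\le\exp(-\alpha t\,\prob(D\le t))$, so $x$ has finite mean. Apply Lemma~\ref{lem:level}(i) to $Y^0=\widehat Y$ and the least solution $Y^1$, both with parameters $(x,0)$. It shows that $\prob(D\le t)=\prob(Y^1<\infty)$ whenever $\prob(D\le t)>0$. The left side is continuous in $t$ and the right side is nondecreasing, so they agree for all $t$. Since $D\ge D[x]$, we conclude that $D=D[x]$. Thus $x=\Psi(x)$, and $x=x^*$.
\end{proof}

From now on $\tau$ is the variable of Theorem~\ref{thm:rde}, computed from $(x^*,y^*)$ on two independent trees. Let $\tau^L$ be the conditional expectation of $\min(\tau,L)$ given the lengths and terminals within $L$ steps of the two roots along edges of length at most $L$. Then $\tau^L\to\tau$ in every $L^p$, $p<\infty$.

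\subsection{Upper Bound}

We return to the complete graph. By symmetry we may choose the $k$ terminals uniformly at random. For an edge $e=uv$, let $\tau_e$ be the value of $w$ with $e$ removed, minus its value with $\xi_e=0$. Then $\tau_e$ is independent of $\xi_e$, and as a function of $\xi_e$ the weight $w$ is a constant plus $\min(\xi_e,\tau_e)$. Almost surely, $e$ lies in the Steiner tree $\mathcal T$ if and only if $\xi_e<\tau_e$.

\begin{lemma}\label{lem:tail}
There is a constant $C$ such that $\prob(\tau_e>s)\le Ce^{-s/4}$ for all $s$ and all large $n$.
\end{lemma}

\begin{proof}
Suppose that $u$ and $v$ are joined by a path avoiding $e$, with terminal interior vertices and all lengths at most $s$. If $e$ is deleted from a tree containing the terminals, some edge of this path reconnects it. So $\tau_e\le s$.

If there is no such path, consider the graph of edges other than $e$, of length at most $s$, on $u$, $v$ and the terminals. One of $u,v$ lies in a component containing $j$ vertices, at most half of the total. For large $n$, at least $jn/3$ pairs other than $e$ join this component to the rest. Counting spanning trees of the component bounds the probability, for $s\ge1$, by $2\sum_{j\ge1}(es\,e^{-s/3})^j$.
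\end{proof}

Summing $\E[\xi_e;\xi_e<\tau_e]$ over the edges now gives
\begin{equation}\label{eq:mean}
\E w/n=\tfrac14\E\tau_e^2+o(1).
\end{equation}

Fix $\eps>0$, and let the sinks be an independent uniform set $Z$ of $\lceil\eps n\rceil$ vertices. In a \emph{pointer configuration}, each vertex outside $Z$ points at one other vertex or abstains, subject to three rules:
\begin{itemize}
\item a terminal outside $Z$ may not abstain;
\item a vertex outside $Z$ which is pointed at may not abstain;
\item no two vertices point at each other.
\end{itemize}
Choose lengths $\xi'\in[\xi,\xi+\delta]$ in any manner, and let $\mathcal F$ be the edge set of a configuration of least total $\xi'$-length.

Let $r_v$ now be the shortest length from $v$ to $Z$. Pointing at a sink is always allowed, so $\mathcal F$ lies in the graph of edges $uv$ with $\xi_{uv}\le\max(r_u,r_v)+1$. Explore this graph from a given vertex, stopping at sinks. The $r_v$ have exponential tails, so the standard local convergence of the model~\cite{as} applies. To any fixed depth, the exploration converges in total variation to the infinite tree pruned as in Section~\ref{sec:tree}.

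Each component of $\mathcal F$ contains a sink or a cycle. The cycles are disjoint and avoid $Z$. A typical vertex lies on no short cycle of this kind, so their expected number is $o(n)$. By the Cauchy--Schwarz inequality, joining each cycle to $Z$ costs $o(n)$ in expectation.

It remains to connect $Z$. Growing a ball around a set of $j$ vertices shows that its mean distance to a new vertex is $\frac n{n-j}\sum_{i=j}^{n-1}1/i$. Adding the sinks one at a time therefore costs $O(n\eps\log(1/\eps))$. Writing $\xi(\mathcal F)$ for the total length of $\mathcal F$, we have shown that
\begin{equation}\label{eq:repair}
w\le\xi(\mathcal F)+E,\qquad E\ge0,\qquad\limsup_{n\to\infty}\E E/n=O(\eps\log(1/\eps)).
\end{equation}

Let $\overline\tau$ and $\underline\tau$ be the supremum and infimum of $\max(x-y',x'-y,0)$ over $(\eps,\delta)$-solutions on two independent trees. By Lemma~\ref{lem:close}, both tend to $\tau$ in $L^2$ as $(\eps,\delta)\to0$. Let $\tau_e^L$ be the function $\tau^L$ evaluated on the neighbourhoods of $u$ and $v$ with $e$ removed, and put $\tau_e^L=0$ if these are not disjoint trees.

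\begin{lemma}\label{lem:local}
For every $s>0$,
\begin{align*}
\limsup_{n\to\infty}\prob(e\in\mathcal F\mid\xi_e=s)&\le\prob(\overline\tau\ge s),\\
\limsup_{n\to\infty}\prob(e\notin\mathcal F,\ \tau_e^L>s\mid\xi_e=s)&\le\prob(\underline\tau-\delta\le s<\tau^L).
\end{align*}
\end{lemma}

\begin{proof}
Form the pruned graph with $e$ removed, and fix a depth $M$. With probability tending to one, the explorations from $u$ and $v$ to depth $M+1$ are disjoint trees. Freeze the choices made in $\mathcal F$ by all vertices beyond depth $M$. The remaining choices are optimal given the frozen ones.

Let $i$ be a non-sink at depth $M$. Its cheapest permitted pointer away from its parent has some length $D_i\le r_i+1$. In the notation of Section~\ref{sec:tree}, $(x_i,y_i)=(D_i,0)$ if $i$ is a terminal or a frozen vertex points at it, and $(x_i,y_i)=(0,D_i)$ otherwise. At smaller depths \eqref{eq:rde} holds with the lengths $\xi'$.

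Letting $u$ point at $v$ saves $x_u-y_v-\xi'_e$, compared with leaving $e$ unused. So $e\in\mathcal F$ forces $\xi'_e\le\max(x_u-y_v,x_v-y_u)$, and $e\notin\mathcal F$ forces the reverse inequality.

Bound this maximum by its extremes over all admitted lengths $\xi'$ and all boundary values with $x_i+y_i\le r_i+1$. The extremes are local quantities, independent of $\xi_e$, so we may let $n\to\infty$. They are monotone in $M$, and by compactness they converge to the extremes over solutions on the pruned infinite trees. Such solutions extend to the whole trees, since the pruned children have no effect.
\end{proof}

Take $\delta=0$. For fixed $\eps$, the first probability in Lemma~\ref{lem:local} decays exponentially in $s$, uniformly in $n$. Integrating gives $\limsup\E\xi(\mathcal F)/n\le\frac14\E\overline\tau^2$. Let $\eps\to0$, and use \eqref{eq:mean} and \eqref{eq:repair}:
\begin{equation}\label{eq:upper}
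\limsup_{n\to\infty}\E\tau_e^2\le\E\tau^2 .
\end{equation}

\subsection{Lower Bound}

Let $\mathcal A=\{e:\xi_e<\tau_e^L\}$. We penalise these edges by taking $\xi'=\xi+\delta\ind_{\mathcal A}$, with $\delta>0$. With high probability some terminal is a sink. Orienting $\mathcal T$ towards it, and discarding the pointers that leave sinks, gives a pointer configuration. Hence
\[
\xi(\mathcal F)+\delta|\mathcal F\cap\mathcal A|\le w+\delta|\mathcal T\cap\mathcal A| .
\]
Together with \eqref{eq:repair}, this gives $|\mathcal A\setminus\mathcal T|\le|\mathcal A\setminus\mathcal F|+E/\delta$. The exceptional event is negligible in expectation, because $\E|\mathcal A|^2=O(n^2)$.

Now $\E|\mathcal A\setminus\mathcal T|=\frac n2\bigl(\E(\tau_e^L-\tau_e)^++o(1)\bigr)$. By Lemma~\ref{lem:local}, $\E|\mathcal A\setminus\mathcal F|\le\frac n2\bigl(\E(\tau^L-\underline\tau+\delta)^++o(1)\bigr)$. Letting $n\to\infty$, then $\eps\to0$, and then $\delta\to0$, we obtain
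\[
\limsup_{n\to\infty}\E(\tau_e^L-\tau_e)^+\le\E(\tau^L-\tau)^+ .
\]
The right side tends to $0$ as $L\to\infty$. For the deviation in the other direction, note that
\[
\E\bigl[\bigl((\tau_e-\tau_e^L)^+\bigr)^2\bigr]\le\E\tau_e^2-\E(\tau_e^L)^2+2\,\E\bigl[\tau_e^L(\tau_e^L-\tau_e)^+\bigr].
\]
By \eqref{eq:upper} and H\"older's inequality, this too tends to $0$ as $n\to\infty$ and then $L\to\infty$. Lemma~\ref{lem:tail} provides all moments, so
\begin{equation}\label{eq:approx}
\lim_{L\to\infty}\limsup_{n\to\infty}\E|\tau_e-\tau_e^L|^p=0\qquad\text{for every }1\le p<\infty .
\end{equation}
In particular \eqref{eq:mean} gives
\begin{equation}\label{eq:limit}
\E W_{k,0}\to\tfrac14\E\tau^2 .
\end{equation}

\subsection{Theorem \ref{thm:clt}}

The symmetric difference of $\mathcal A$ and $\mathcal T$ has expected size $\frac n2(\E|\tau_e-\tau_e^L|+o(1))$. So part (i) follows from \eqref{eq:approx}.

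For part (ii), fix the terminals. Let $\tilde\xi$ be an independent copy of the lengths, and let $\xi^{B}$ use $\tilde\xi$ on the edge set $B$ and $\xi$ elsewhere. Put
\[
\partial_e(\xi)=w(\xi)-w(\xi^{\{e\}})=\min(\xi_e,\tau_e)-\min(\tilde\xi_e,\tau_e),
\]
\[
Q=\frac12\int_0^1\E_u\sum_e\partial_e(\xi)\,\partial_e(\xi^{B\setminus\{e\}})\,du ,
\]
where $\E_u$ averages over a set $B$ containing each edge independently with probability $u$. Chatterjee~\cite[Lemmas 2.3 and 2.4]{chat} shows that $\E Q=\Var w$ and that, for $f\in C^2$ with bounded second derivative,
\begin{equation}\label{eq:stein}
\bigl|\E[(w-\E w)f(w)]-\E[Qf'(w)]\bigr|\le\tfrac14\|f''\|_\infty\sum_e\E|\partial_e|^3 .
\end{equation}
By Lemma~\ref{lem:tail}, $\sum_e\E\partial_e^2$ and $\sum_e\E|\partial_e|^3$ are $O(n)$.

Define $\partial_e^L$ and $Q^L$ with $\tau_e^L$ in place of $\tau_e$. We have
\[
|\partial_e-\partial_e^L|\le|\tau_e-\tau_e^L|\,\ind\{\min(\xi_e,\tilde\xi_e)\le\tau_e+\tau_e^L\}.
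\]
So \eqref{eq:approx} and the Cauchy--Schwarz inequality give $\lim_L\limsup_n\E|Q-Q^L|/n=0$.

For fixed $u$, the sum in $Q^L$ runs over the edges of the sparse random graph $\{e:\min(\xi_e,\tilde\xi_e)\le L\}$. Each term is a bounded function of a neighbourhood of bounded radius. Two such neighbourhoods are asymptotically independent, so the second moment method shows that $Q^L/n$ converges in $L^1$ to a constant. Hence $Q/n$ converges in $L^1$ to a constant $\sigma^2$, and $\Var w/n\to\sigma^2$.

Let $S=(w-\E w)/\sqrt n$. By \eqref{eq:stein}, $\E[Se^{i\omega S}]-i\omega\sigma^2\,\E e^{i\omega S}\to0$ for every real $\omega$. This identifies every subsequential limit of $S$ as $N(0,\sigma^2)$.

Finally, $\Var w\ge\sum_e\Var\E[w\mid\xi_e]$, and $\E[w\mid\xi_e=s]$ is a constant minus $\E(\tau_e-s)^+$. Averaging over $e$ with Jensen's inequality gives
\[
\sigma^2\ge\frac12\int_0^\infty\bigl(\E(\tau-s)^+\bigr)^2ds>0 .\qquad\qed
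\]

\subsection{Theorems \ref{thm:main} and \ref{thm:rde}}

By \eqref{eq:limit} and Theorem~\ref{thm:clt}, $W_{k,0}\to\frac14\E\tau^2$ in $L^2$. In view of Lemma~\ref{lem:close}, it remains to identify the fixed point with the solution of \eqref{eq:ode}, and to evaluate $\frac14\E\tau^2$.

\medskip\noindent\textbf{From the fixed point to the equations.} Put $q(t)=\prob(D>t)$ and $b(t)=\E x+\int_0^t(1-q)$. By Lemma~\ref{lem:D}, $q$ is Lipschitz. A child offers the value $D_i+(\xi_i-x_i)^+$ in the minimum defining $D$. The mean number of offers at most $t$ is $\E(t-D)^++\E[x;D\le t]$. Hence $q>0$ and
\begin{equation}\label{eq:logq}
b(t)+\log q(t)=\E[x;D>t].
\end{equation}

A child with $x_i>\xi_i$ offers exactly $D_i$. So given $D>t$, the positive terms of $G$ form a Poisson process with intensity $h(s)=\prob(D>t,\,x>s)$. Its total mass is \eqref{eq:logq}, and therefore $\prob(D>t,\,G\in\cdot)=e^{-b}\sum_{r\ge0}h^{*r}/r!$. For $s\le t$, the rule for $x$ in \eqref{eq:rde} now reads
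\begin{equation}\label{eq:volt}
h(s)=q-\nu[0,s],\qquad\nu=\beta e^{-b}\sum_{r\ge0}\frac{h^{*r}}{r!}.
\end{equation}
By Gronwall's inequality, this Volterra equation has at most one bounded solution on $[0,t]$.

Encode $s^{r-1}/(r-1)!$ as $\omega^r$, so that convolution becomes multiplication. Then \eqref{eq:volt} becomes $\hat h=\omega\,(q-\beta e^{-b}e^{\hat h})$. Lagrange inversion gives
\[
[\omega^r]\,\hat h=\frac1{r!}\sum_{i=0}^r\binom ri\,i^{\,r-1}q^{\,r-i}(-\beta e^{-b})^i .
\]
Comparing with \eqref{eq:J}, we see that $h=h_t$ on $[0,t]$. For $s\ge t$ we have $\prob(D>t,\,x>s)=\prob(x>s)=h_s(s)$. So \eqref{eq:logq} says that
\begin{equation}\label{eq:R}
R(t):=b+\log q-J=\int_t^\infty h_s(s)\,ds=\E(x-t)^+ .
\end{equation}
Differentiation gives \eqref{eq:ode}, and the boundary conditions are immediate.

\medskip\noindent\textbf{From the equations to the fixed point.} Let $(q,b)$ be any pair as in Theorem~\ref{thm:main}(i). We show that it comes from a fixed point without atoms, which proves uniqueness. The boundary conditions make $q$ and $e^{-b}$ decay exponentially, so $R(t)\to0$. Integrating \eqref{eq:ode} then gives $R(t)=\int_t^\infty h_s(s)\,ds$.

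Let $z_t(s)=\partial h/\partial q$ at $(s,q(t),b(t))$, with $\dot z$ its derivative in $s$. Differentiating \eqref{eq:volt} gives $z(0)=1$, $\dot z=-\nu*z$ and $\partial h/\partial b=-\dot z$. Thus $J_q=\int_0^tz_t$ and $1-J_b=z_t(t)$.

Let $t_0=\sup\{t:q(t)=1\}$. For $t>t_0$ with $z_t(t)>0$, put
\[
\mu(t)=\frac{1/q-J_q}{z_t(t)},\qquad\chi_t=z_t+\mu\dot z_t .
\]
Equation \eqref{eq:ode} says that $-q'\mu=1-q$ almost everywhere. Since $q$ is Lipschitz and $\mu$ is continuous, $\mu>0$. Direct substitution gives
\[
-\frac{d}{dt}h_t(s)=-q'\chi_t(s),\qquad\chi_t(s)=1-(\mu\nu+\nu*\chi_t)[0,s],\qquad\mu+\int_0^t\chi_t=\frac1q ,
\]
the first identity holding for almost every $t$.

We claim that $h_t$, $z_t$ and $\chi_t$ are positive on $[0,t]$ for every $t>t_0$. This holds for large $t$, because \eqref{eq:J} shows that $h_t/q\to\alpha$, $z_t\to1$ and $\chi_t\to\alpha$, uniformly on $[0,t]$. Suppose that it holds for $t$ and all larger values. Then $R(t)\ge0$, and $\nu$ is a nonnegative measure on $[0,t]$ with
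\[
\nu[0,t]\le\beta e^{-b+J}=\beta qe^{-R}\le\beta q .
\]
Consequently $h_t\ge\alpha q$, $\chi_t\ge1-\beta q(\mu+\int_0^t\chi_t)=\alpha$ and $z_t\ge\chi_t\ge\alpha$ on $[0,t]$. These bounds stay away from zero, so by continuity the claim extends to all $t>t_0$.

It follows that $\chi_t$ is nonincreasing on $[0,t]$, with values in $[0,1]$. Let $D$ have tail $q$, and let $x\in[0,D]$ satisfy $\prob(x>s\mid D=t)=\chi_t(s)$ for $s<t$. Then $\prob(D>t,\,x>s)=h_t(s)$ for $s\le t$. Hence \eqref{eq:logq} holds, and at $t=0$ it gives $b(0)=\E x$. The computation leading to \eqref{eq:volt} shows that one step of \eqref{eq:rde} reproduces $q$ and these joint tails. They determine the law of $(x,D)$, which is thus a fixed point without atoms. Lemma~\ref{lem:close} completes the proof of Theorem~\ref{thm:main}(i).

\medskip\noindent\textbf{The constant.} Take two independent samples from the fixed point, and put $m=\min(D,D')$. The integral $\int_0^\infty\!\int_0^th_t(s)h_t(t-s)\,ds\,dt$ is the expected area of $\{(s,s')\in[0,x]\times[0,x']:s+s'<m\}$. This area equals
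\[
xx'-\tfrac12\tau^2+\tfrac12\bigl((x-m)^+\bigr)^2+\tfrac12\bigl((x'-m)^+\bigr)^2 .
\]
Since $x\le D$, we have $(x-m)^+=(x-D')^+$. By \eqref{eq:R},
\[
\tfrac12\E\bigl((x-D')^+\bigr)^2=\int_0^\infty(1-q)R\,dt .
\]
Taking expectations, with $\E x=b(0)$, shows that $\frac14\E\tau^2$ equals the right side of \eqref{eq:gamma}. This proves Theorems~\ref{thm:main} and~\ref{thm:rde}. \qed

\end{document}
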